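# Deep and recurrent nonlinear networks separate at depth $\sqrt n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** How weight sharing affects a wide network is a basic question in the comparison of architectures. At fixed depth $t$ and width $n\to\infty$, deep and recurrent networks have the same Gaussian process kernel and differ only by corrections in $1/n$. Here we solve both architectures near criticality in the joint limit $t=\tau\sqrt n$, where these corrections must be summed to all orders. The deep network keeps its mean-field kernel, while the recurrent network leaves it in one of two ways. For ReLU activations, the recurrent kernel acquires the random factor $\exp(\sqrt5\,\tau Z)$, with a single standard Gaussian $Z$ for all times and inputs. The prior is then no longer Gaussian, and the mean signal energy grows as $\exp(5\tau^2/2)$. For activations such as tanh and erf with weak inputs, the prior remains Gaussian but has a different kernel, which we obtain in closed form for all $t=o(\sqrt{n\ln n})$. In both classes the two architectures are equivalent precisely when $\tau=0$. The results are proved for real Gaussian weights. They extend the $\sqrt n$ scaling theory of linear recurrences to nonlinear networks, a case that had been left open.

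## 1 Introduction

Neural networks are commonly initialized close to a critical point, so that signals survive many layers or time steps. A theory of such networks therefore has to remain accurate at large depth.

The usual starting point is the limit of infinite width $n$, in which the network prior becomes a Gaussian process [1–3]. Segadlo et al. [4] treated deep networks (DNNs) and recurrent networks (RNNs) within one field theory. They showed that the two kernels coincide for a readout from a single layer or time step, and they computed the kernel fluctuations to order $1/n$. Convergence rates for architectures with shared weights are now also available [5].

These results hold at a fixed number $t$ of steps. At criticality, however, the response functions of [4] do not decay, and the corrections grow with $t$. For DNNs the resulting joint limit is well understood: it occurs at $t\propto n$ [6–8]. For RNNs it has been obtained only in the linear case [9–11]. In particular, Seleznova [10] showed for complex Gaussian weights that the mean signal energy at $t=\tau\sqrt n$ tends to

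$$s(\tau)=\frac{\sinh(\tau^2/2)}{\tau^2/2}.\tag{1}$$

She observed numerically that ReLU and leaky ReLU recurrences grow faster than this, and left the theory of nonlinear recurrences open [10, Remark 4].

We here determine the joint limit for two classes of nonlinear networks. We obtain the limiting law of the whole kernel, and thus the network prior and the predictive distribution. For homogeneous activations, the trajectory locks onto one direction and repeats a single finite-size fluctuation at every step (Theorem 1). For saturating activations, fluctuations average out, but the weight sharing produces a deterministic amplification that competes with the saturation (Theorem 2). The second effect is invisible in the fluctuation formula of [4].

## 2 Theoretical background

### 2.1 Bayesian supervised learning

Let $x^1,\dots,x^P$ be a fixed set of training and test inputs. The network prior is the joint law of the outputs $y^1,\dots,y^P$ under the prior on the parameters. For Gaussian observation noise of fixed variance, the predictive distribution follows by weighting this law with a bounded, continuous and positive likelihood. Convergence in law of the prior therefore implies convergence of the predictive distribution (cf. [12]), and it suffices to study the prior.

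### 2.2 Network architectures

We consider networks without biases that receive their input in the first step,

$$h_0^\alpha=W^{\rm in}x^\alpha,\qquad h_{t+1}^\alpha=W^{(t)}\phi(h_t^\alpha),\qquad y^\alpha=W^{\rm out}\phi(h^\alpha_t).\tag{2}$$

The $n\times n$ matrices $W^{(t)}$ are independent in the DNN and all equal to one matrix $W$ in the RNN. We treat two classes of activation functions.

**(H) Homogeneous.** $\phi(u)=\lambda_+\max(u,0)+\lambda_-\min(u,0)$, with $\lambda_+\ne\lambda_-$ and $\lambda_+^2+\lambda_-^2=2$. For a standard Gaussian $\xi$ we have $\mathbb E\phi(\xi)^2=1$ and

$$V:=\operatorname{Var}\phi(\xi)^2=\tfrac32(\lambda_+^4+\lambda_-^4)-1 .$$

ReLU corresponds to $\lambda_+=\sqrt2$, $\lambda_-=0$ and $V=5$. The factor $\sqrt2$ moves its critical weight variance from $2/n$ to $1/n$.

**(S) Saturating.** $|\phi(u)-u+au^3|\le C|u|^5$ for all $u$, with $a>0$. Examples are $\tanh u$, with $a=1/3$, and $\operatorname{erf}(\sqrt\pi u/2)$, with $a=\pi/12$.

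### 2.3 Parameter priors

All weights are independent centered Gaussians. The entries of $W^{(t)}$ and $W^{\rm out}$ have variance $g^2/n$, where

$$g^2=1+\kappa/\sqrt n$$

and $\kappa\in\mathbb R$ is fixed. Let $\Sigma_{\alpha\beta}\propto x^\alpha\cdot x^\beta$ be a fixed matrix with positive diagonal. Each neuron of $(h_0^\alpha)_\alpha$ has covariance $\Sigma$ in class (H) and $\Sigma/\sqrt n$ in class (S). The latter is the natural activity scale in the critical window, on which saturation has an effect of order one over $\sqrt n$ steps. Outputs in class (S) are measured in units of $n^{-1/4}$.

On $\mathbb R^n$ we use $\langle u,v\rangle=n^{-1}\sum_iu_iv_i$ and $|u|^2=\langle u,u\rangle$. Given the hidden activity, the outputs are centered Gaussians with covariance

$$K_t^{\alpha\beta}=g^2\langle\phi(h^\alpha_t),\phi(h^\beta_t)\rangle .\tag{3}$$

The network prior is thus determined by the law of the kernel $K_t$.

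## 3 Unified approach to RNNs and DNNs at large depth

### 3.1 Marginalization of the parameter prior

In the DNN, every layer contributes fresh Gaussian vectors. The RNN can be brought into a similar form by revealing $W=gW_0$ only along the directions that the trajectory visits. This is the Gaussian conditioning method of [13, 14].

Fix a time horizon $T$, put $M=P(T+2)$, and label the pair $(t,\alpha)$ by $r=tP+\alpha$. The space $\mathbb R^M$ has the Euclidean norm, the standard basis $e_r$, and the shift $Se_r=e_{r+P}$, which is zero for $r+P>M$. A star denotes the adjoint with respect to the two inner products.

Write each initial state $h_0^\alpha$ as a deterministic combination of independent standard Gaussian vectors $G_1,\dots,G_\alpha$. Let $q_1,q_2,\dots$ be the Gram–Schmidt orthonormalization of the vectors $\phi(h_r)$, completed by a fixed rule in case of linear dependence. Put $G_{r+P}=W_0q_r$, and let $G$ and $Q$ be the $n\times M$ matrices with columns $G_r$ and $q_r$.

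**Lemma 1.** *The entries of $G$ are independent standard Gaussians, $q_r$ is a function of $G_1,\dots,G_r$, and*

$$h_{r+P}=g\,GJ\phi(h_r),\qquad J=SQ^*.\tag{4}$$

*Proof.* Expanding $\phi(h_r)$ in $q_1,\dots,q_r$ gives (4). By induction, $h_r$ and $q_r$ are functions of $G_1,\dots,G_r$. The columns before $G_{r+P}$ reveal $W_0$ only on $q_1,\dots,q_{r-1}$. The unit vector $q_r$ is known at that point and is orthogonal to these vectors. Hence $W_0q_r$ is conditionally a standard Gaussian vector. ∎

### 3.2 Auxiliary variables

We next separate the overlaps of the columns of $G$ from their orientation. By Bartlett's decomposition, $G=FB$, where $F$ is a uniformly distributed orthonormal frame and $B$ is upper triangular and independent of $F$. The entries of $B$ are independent, with $B_{sr}\sim\mathcal N(0,1/n)$ for $s<r$ and $nB_{rr}^2\sim\chi^2_{n-r+1}$.

Let $\Sigma$ be nonsingular. Choose positive multiples $u_r$ of $h_r$ and $\tilde u_r$ of $\phi(h_r)$ such that $u_{r+P}=W_0\tilde u_r$. Collect the first $m$ of them in matrices $U$ and $\tilde U$, and put $R=\tilde U-U$. Then $U=FC$, where $C$ is upper triangular with columns $c_r$. As long as $C$ is invertible, define the upper triangular matrix $\Theta=Q^*\tilde UC^{-1}$. Equation (4) and the identity $Q\Theta=F+RC^{-1}$ give

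$$c_{r+P}=H\Theta c_r,\qquad H=BS,\tag{5}$$

$$\Theta^{\mathsf T}\Theta=I+\Xi,\qquad \Xi=F^*RC^{-1}+(F^*RC^{-1})^{\mathsf T}+(RC^{-1})^*RC^{-1}.\tag{6}$$

These equations are exact. A linear network has $\Theta=I$. The nonlinearity enters only through the Cholesky factor $\Theta$ and the choice of the scalar multiples.

### 3.3 Network prior

**Theorem 1 (homogeneous activations).** *Consider class (H) and fix $\tau_0>0$. For the RNN there are random variables $Z_n$, converging in law to a standard Gaussian, such that for every $\alpha$*

$$\max_{t\le\tau_0\sqrt n}\Big|\ln\frac{K_t^{\alpha\alpha}}{\Sigma_{\alpha\alpha}}-\big(\kappa+\sqrt V Z_n\big)\frac t{\sqrt n}\Big|\to0\tag{7}$$

*in probability. If $t\to\infty$ within this range, then $K_t^{\alpha\beta}/(K_t^{\alpha\alpha}K_t^{\beta\beta})^{1/2}\to1$ in probability. For the DNN both statements hold with $Z_n$ replaced by $0$.*

*Moreover, if $t/\sqrt n\to\tau$, then for the RNN and every $p>0$*

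$$\mathbb E\big(K_t^{\alpha\alpha}/\Sigma_{\alpha\alpha}\big)^p\to\exp\big(p\kappa\tau+\tfrac12p^2V\tau^2\big).\tag{8}$$

**Theorem 2 (saturating activations).** *Consider class (S), and let $t=o(\sqrt{n\ln n})$ and $\tau=t/\sqrt n$. Define*

$$\Psi(\tau)=\begin{cases}e^{\kappa\tau}s(\tau)&\text{RNN}\\ e^{\kappa\tau}&\text{DNN}\end{cases},\qquad D_\alpha(\tau)^2=\frac{\Psi(\tau)}{1+6a\,\Sigma_{\alpha\alpha}\int_0^\tau\Psi(\sigma)\,d\sigma}.\tag{9}$$

*Then, in probability,*

$$\frac{\sqrt n\,K_t^{\alpha\beta}}{D_\alpha(\tau)D_\beta(\tau)}\to\Sigma_{\alpha\beta}.\tag{10}$$

The proofs are given in the Appendix. Both face the same obstacle. After $\sqrt n$ steps, $W_0$ can stretch a vector in the visited subspace by a factor $1+O(n^{-1/4})$, and step-by-step estimates lose too much to reach $\tau>0$. For Theorem 1 we show that these stretching factors largely cancel over blocks of consecutive steps. For Theorem 2 we show that the trajectory matrix $C$ stays well conditioned, which allows $\Theta$ to be treated as a perturbation.

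## 4 Comparison of RNNs and DNNs

### 4.1 Kernel

In class (H), the logarithm of the RNN activity is a straight line in $t$ with a random slope. The critical point of an individual network is therefore shifted by a Gaussian amount of order $n^{-1/2}$. The probability that the activity has grown by time $\tau\sqrt n$ tends to $\Phi(\kappa/\sqrt V)$, where $\Phi$ is the standard normal distribution function. This gives a limit law for the finite-size instability that was reported for ReLU networks in [4].

At $\kappa=0$, the mean energy tends to $e^{V\tau^2/2}$. Since $V\ge2$ and $s(\tau)\le e^{\tau^2/2}$, it always exceeds the linear result (1), in agreement with the observation in [10].

In class (S), the function $s$ increases strictly from $s(0)=1$. Hence $\int_0^\tau e^{\kappa\sigma}s(\sigma)d\sigma\le s(\tau)\int_0^\tau e^{\kappa\sigma}d\sigma$, and (9) shows that the RNN variance is strictly larger than the DNN variance for every $\tau>0$. At large $\tau$ the two behave in opposite ways. For the RNN, $\Psi/\int_0^\tau\Psi\sim\tau$, so that

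$$K_t^{\alpha\alpha}\sim\begin{cases}t/(6an)&\text{RNN, any fixed }\kappa\\ 1/(6at)&\text{DNN, }\kappa=0\end{cases}\qquad\text{for }\sqrt n\ll t\ll\sqrt{n\ln n}.\tag{11}$$

The RNN activity thus grows again, even for $\kappa<0$, where mean-field theory predicts exponential decay.

### 4.2 Predictive distribution

For $t\to\infty$ and $t/\sqrt n\to\tau$, the RNN prior in class (H) converges to the law of

$$y^\alpha=\sqrt{\Sigma_{\alpha\alpha}}\;e^{(\kappa+\sqrt VZ)\tau/2}\,\zeta,$$

with independent standard Gaussians $Z$ and $\zeta$. Its kurtosis is $3e^{V\tau^2}$. Conditioning on data reweights $Z$, so the RNN adapts the scale of its kernel to the labels. The DNN at the same depth is a Gaussian process with a fixed kernel.

In class (S), both priors are Gaussian, and the usual regression formulas apply with the kernel $D_\alpha\Sigma_{\alpha\beta}D_\beta$. By (9), the RNN kernel equals $\Psi(\tau)$ times the kernel of a critical DNN of rescaled depth $\int_0^\tau\Psi$. For inputs of unequal norm, the difference between the architectures is therefore more than an overall factor.

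In both classes, the limiting priors agree if and only if $\tau=0$.

### 4.3 Relation to next-to-leading-order corrections

For critical ReLU networks, the $1/n$ formula of [4] gives a relative kernel variance that grows as $5t^2/n$ in the RNN. Equation (8) gives $e^{5\tau^2}-1$, whose first term is this result.

For odd activations without bias, the same formula gives identical variances for the two architectures, because the mean-field correlations across time vanish. Theorem 2 shows that the kernels nevertheless separate. Since $s(\tau)=1+t^4/(24n^2)+\dots$, the separation begins at second order in $1/n$.

## 5 Discussion

We have determined the depth up to which weight sharing can be ignored in two classes of critical nonlinear networks, and the priors that replace the common mean-field limit at that depth. The two classes share the scale $\sqrt n$ but have different mechanisms: a frozen random growth rate in one, a deterministic amplification in the other.

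The closest earlier work is [10], which identified this scale and the function (1) for the mean energy of linear recurrences with complex weights. The underlying exact formula is related to the Hultman numbers [15]. Fluctuations in the linear case are studied in [11]. We use the linear theory as an ingredient, and include the concentration estimate for real weights that our argument needs. The new results are the nonlinear limits in Theorems 1 and 2. Equation (8) answers the question of [10] for ReLU and leaky ReLU, with the input supplied through a separate layer as in [4].

The DNN statements are included for comparison and are in line with [6–8]. The weak-input scaling in class (S) is related to the shaped activations of [8], where the relevant depth is proportional to $n$. Expansions to higher order in $1/n$ have been developed for feedforward networks [16, 17]. Bauer et al. [18] found that training distinguishes RNNs from DNNs at a fixed number of steps, whereas the distinction found here is already present in the prior.

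Our proofs do not cover biases, input sequences, or inputs of order one in class (S). We expect the time range of Theorem 2 to be optimal, because the spectral radius of $W_0$ exceeds one by an amount of order $\sqrt{\ln n/n}$ [19], which should cap the growth rate. We have not proved this.

## 6 Appendix

### 6.1 Conventions and standard estimates

We enlarge $T$ if necessary so that $T\ge\sqrt n$. Fix a sufficiently small $\nu>0$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le Cn^{C\nu}Y$ with constants independent of $n$ and $t$, and an exponent constant independent of $\nu$. Thus $M\lesssim\sqrt n$. An event is *overwhelming* if its complement has probability $O(n^{-A})$ for every $A$. The norms $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Hilbert–Schmidt norms. Bernstein's inequality, net arguments and Chevet's inequality are used as in [20].

**Lemma 2** (cf. [21]). *Let $\Theta$ be upper triangular of size at most $M$, with nonnegative diagonal and $\Theta^{\mathsf T}\Theta=I+\Xi$. If $\|\Xi\|\ln^2M$ is small enough, then $\|\Theta-I\|\le C\ln M\,\|\Xi\|$ and $\|\Theta-I\|_F\le2\|\Xi\|_F$.*

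*Proof.* Let $\mathcal U$ retain the strictly upper part of a matrix and half its diagonal. It contracts $\|\cdot\|_F$. Repeated halving of the index set shows that it increases $\|\cdot\|$ by at most a factor $C\ln M$. The matrix $E=\Theta-I$ solves $E=\mathcal U(\Xi-E^{\mathsf T}E)$. Following the Cholesky factor of $I+\sigma\Xi$ continuously from $\sigma=0$ to $1$ gives the first bound. The second follows from $\|E\|_F\le\|\Xi\|_F+\|E\|\|E\|_F$. ∎

### 6.2 Recurrent networks with homogeneous activations

#### 6.2.1 Dynamics on the sphere

Put $N(b)=|\phi(Gb)|^2$. By (4), $h_t^\alpha$ is a positive multiple of $Gb_t^\alpha$, where the unit vectors $b^\alpha_t\in\mathbb R^{tP+\alpha}$ evolve by

$$b\mapsto b_+=J\phi(Gb)/\sqrt{N(b)} .$$

The map $J$ is a contraction and is isometric on the post-activations. Therefore

$$K_t^{\alpha\alpha}=\Sigma_{\alpha\alpha}\,g^{2(t+1)}\prod_{s\le t}N(b_s^\alpha),\qquad \frac{K_t^{\alpha\beta}}{(K_t^{\alpha\alpha}K_t^{\beta\beta})^{1/2}}=b_{t+1}^\alpha\cdot b_{t+1}^\beta.\tag{12}$$

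For standard Gaussians $u,u'$ with correlation $\cos\theta$, the arc-cosine formula [22] gives

$$\mathbb E\phi(u)\phi(u')=f(\cos\theta):=\cos\theta+\frac{(\lambda_+-\lambda_-)^2}{2\pi}(\sin\theta-\theta\cos\theta).$$

With $d^2=2-2\cos\theta$, it follows that

$$d^2(1-Cd)\le\mathbb E(\phi(u)-\phi(u'))^2\le d^2(1-cd)\tag{13}$$

for some $c>0$.

Let $1\le\omega\le n^{1/3}$ and $\eta_m=C(\sqrt{m\ln n}+\omega)/\sqrt n$. With probability at least $1-e^{-\omega^2}$, we have $\|G\|\le2$ and, for all $m\le M$ and all unit vectors $b,b'\in\mathbb R^m$ with $d=|b-b'|\ge1/n$,

$$\begin{gathered}|N(b)-1|\le\eta_m,\qquad|N(b)-N(b')|\le\eta_md,\\ \big|\,|\phi(Gb)-\phi(Gb')|^2-\mathbb E|\phi(Gb)-\phi(Gb')|^2\big|\le\eta_md^2 .\end{gathered}\tag{14}$$

Indeed, for fixed $b,b'$ these are averages of $n$ independent variables with subexponential norms $O(1)$, $O(d)$ and $O(d^2)$. Bernstein's inequality applies on a net of mesh $n^{-10}$, which has $n^{O(m)}$ points, and the Lipschitz property extends the bounds off the net. For $d<1/n$, both $|N(b)-N(b')|$ and $d_+:=|b_+-b'_+|$ are $O(1/n)$.

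Any two nonzero vectors satisfy $\big|\,v/|v|-v'/|v'|\,\big|^2\le|v-v'|^2/(|v||v'|)$. Hence (13) and (14) give, for $d\ge1/n$,

$$d_+^2\le d^2(1-cd+C\eta_m).\tag{15}$$

Above a suitable multiple of $\eta_m$, the reciprocal $1/d$ increases by at least $c/4$ per step. Below this threshold, $d_+$ is at most twice the threshold. Following a pair of states backward by $s$ steps yields

$$|b_s^\alpha-b_t^\beta|\le C\Big(\frac1{s+1}+\eta_{P(t+1)}\Big),\qquad s\le t.\tag{16}$$

By (12), this proves the statement about correlations. It also gives

$$|N(b_s^\alpha)-N(b_t^\beta)|\le C\eta_m\Big(\frac1{s+1}+\eta_m\Big)+\frac Cn,\qquad s\le t\le2s+1,\quad m=\min(2P(s+1),M).\tag{17}$$

Summing over dyadic time intervals, we obtain

$$\max_{t\le T}|N(b_t^\alpha)-1|\le C(\ln n+\omega)/\sqrt n .\tag{18}$$

Until Section 6.2.4 we take $\omega=\ln n$, and all estimates hold on an overwhelming event.

#### 6.2.2 Cancellation over blocks of steps

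At $s\sim\sqrt n$, the bound (17) is of order $n^{-1/2}$ up to logarithms. This is just too weak to be summed over $\sqrt n$ steps. We therefore improve (16) to

$$|b_s^\alpha-b_t^\beta|\lesssim n^{-7/24}\qquad\text{for } s,t\ge t_1:=\lceil n^{1/3}\rceil.\tag{19}$$

*Linearization.* Put $t_*=\lceil n^{1/4}\rceil$, $m_*=P(t_*+1)$ and $b_*=b^1_{t_*}$. By (16), all states from time $t_*$ on lie within a distance $\theta_*\lesssim n^{-1/4}$ of $b_*$. Let $\chi$ equal $\phi'$ outside $[-1/n,1/n]$ and interpolate linearly inside. Define

$$D=\operatorname{diag}\chi(Gb_*),\qquad Y=G^*D^2G-I .$$

The matrix $D$ is a function of $G_1,\dots,G_{m_*}$.

For deterministic unit vectors $b_*$ and $v$, we have $\mathbb E|DGv|^2=1+O(1/n)$, because $\mathbb E\phi'(\xi)^2=\mathbb E\phi'(\xi)^2\xi^2=1$. The net argument, now taken over $b_*$ as well, gives $\|Y\|\lesssim n^{-1/4}$. It gives the better bound $\tilde O(n^{-3/8})$ for the leading $m_*\times m_*$ block of $Y$ and for each diagonal entry.

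Let $b,b'$ be unit vectors within $\theta_*$ of $b_*$, and put $\delta=b-b'$ and $d=|\delta|\ge1/n$. Let $(u,u',u_*)$ be one coordinate of $(Gb,Gb',Gb_*)$, and consider

$$\begin{aligned}f_1&=\big(\phi(u)-\phi(u')-\chi(u_*)(u-u')\big)^2,\\ f_2&=(\phi(u)-\phi(u'))^2-\chi(u_*)^2(u-u')^2 .\end{aligned}$$

Both functions are bounded by $C(u-u')^2$. They vanish if the three variables have the same sign and $|u_*|>1/n$. For fixed vectors, the exceptional event has probability $O(\theta_*)$, so Hölder's inequality gives

$$\mathbb E|f_j|^p\le p!\,\theta_*(Cd^2\ln n)^p .$$

By Bernstein's inequality on a net of triples, the averages of $f_1$ and $f_2$ over neurons deviate from their means by $\tilde O\big(d^2(\sqrt{\theta_*M/n}+M/n)\big)=\tilde O(n^{-3/8}d^2)$, uniformly in the triple. In addition, (14) gives $N(b)=1+\tilde O(n^{-3/8})$ by comparison with $b_*$, and $N(b)-N(b')=\tilde O(n^{-1/4}d)$. Using $f_1$ for the first relation below, and $f_2$ and (13) for the second, we obtain

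$$\delta_+=JDG\,\delta+\tilde O(n^{-1/8}d),\qquad d_+^2\le d^2\big(1-cd+\tilde O(n^{-3/8})\big)+\delta^{\mathsf T}Y\delta.\tag{20}$$

*Triangular structure.* The entries of $JDG$ are $\langle q_{r-P},DG_s\rangle$, and the first $P$ rows vanish. Consider the part with $s\ge r$ and $s>m_*$. Given the earlier columns of $G$, its column $s$ is a centered Gaussian vector with covariance at most $CI/n$. Its bilinear form on two fixed unit vectors is therefore subgaussian with variance $C/n$, and a net argument bounds its norm by $C\sqrt{M/n}$.

Remove this part. Since $\|DG\|^2=\|I+Y\|$, we can divide the remainder by a deterministic factor $1+\tilde O(n^{-1/4})$ to obtain a matrix $L$ with

$$\|L\|\le1,\qquad\|L-JDG\|\lesssim n^{-1/4}.$$

The matrix $L$ is strictly lower triangular except for its leading $m_*\times m_*$ block. Thus $|\operatorname{Tr}L^j|\le m_*$ for $j\ge1$. For $r>m_*$, its first $r$ rows are functions of $G_1,\dots,G_{r-1}$.

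By the Sz.-Nagy dilation theorem [23], there is a unitary $\mathcal V$ on a larger space whose powers $\mathcal V^j$, $j\ge0$, compress to $L^j$. Put $k=\lceil n^{1/12}\rceil$. For real coefficients $\gamma_j$,

$$\Big\|\sum_{j<k}\gamma_jL^j\Big\|_F^2\le\sum_r\Big|\sum_{j<k}\gamma_j\mathcal V^je_r\Big|^2=\sum_{j,l<k}\gamma_j\gamma_l\operatorname{Tr}L^{|j-l|}\le(M+km_*)|\gamma|^2\le2M|\gamma|^2.\tag{21}$$

*Martingale bound.* Define $\mathcal T(X)=\sum_{j<k}(L^j)^{\mathsf T}XL^j$. We claim that

$$\|\mathcal T(Y)\|\lesssim k\,n^{-7/24}.\tag{22}$$

The leading block and the diagonal of $Y$ contribute $\tilde O(kn^{-3/8})$. The rest of $\mathcal T(Y)$ is

$$\sum_{r>m_*}\sum_{i=1}^nG_{ir}A_{ri},\qquad A_{ri}=\mathcal T(w_{ri}e_r^{\mathsf T}+e_rw_{ri}^{\mathsf T}),\qquad w_{ri}=n^{-1}D_{ii}^2\sum_{s<r}G_{is}e_s .$$

By the triangular structure, $A_{ri}$ depends only on $G_1,\dots,G_{r-1}$. Also $\sum_iw_{ri}w_{ri}^{\mathsf T}\preceq CI/n$. For a unit vector $v$, (21) therefore gives

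$$\begin{aligned}\sum_{r,i}|A_{ri}v|^2&\le\frac Cn\sum_{r,s}|\mathcal T(e_re_s^{\mathsf T})v|^2=\frac Cn\sum_s\Big\|\sum_{j<k}(L^jv)_sL^j\Big\|_F^2\\&\le\frac{CM}n\sum_{j<k}|L^jv|^2\le\frac{CkM}n .\end{aligned}$$

For predictable symmetric $M\times M$ matrices $A_j$ and fresh standard Gaussians $\xi_j$, Tropp's bound for adapted sequences [24] states that

$$\mathbb P\Big(\big\|\textstyle\sum_j\xi_jA_j\big\|\ge z,\ \big\|\sum_jA_j^2\big\|\le\sigma^2\Big)\le2Me^{-z^2/2\sigma^2}.$$

The remaining part is thus $\tilde O(\sqrt{kM/n})=\tilde O(kn^{-7/24})$, which proves (22).

*Contraction.* Follow a pair of states, both at times at least $t_*$, for $k$ steps. Denote the differences by $\delta_j$ and their norms by $d_j$, and suppose that $d_0\ge n^{-7/24}$. By (15), all $d_j\le2d_0$. If some $d_j\le d_0/2$, then also $d_k\le0.6\,d_0$.

Otherwise, (20) gives $\delta_j=L^j\delta_0+\tilde O(n^{-1/24}d_0)$. Hence

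$$\sum_{j<k}\delta_j^{\mathsf T}Y\delta_j=\delta_0^{\mathsf T}\mathcal T(Y)\delta_0+\tilde O(kn^{-1/4-1/24}d_0^2).$$

Summing the second relation in (20) and using (22), we find

$$d_k^2\le d_0^2\big(1-ckd_0/8+\tilde O(kn^{-7/24})\big).$$

Above a threshold $\tilde O(n^{-7/24})$, every block therefore reduces $d^2$ by a factor of at most $1-kn^{-7/24}$. The threshold is reached within $O(n^{7/24}\ln n)$ steps, and afterwards $d$ stays below twice its value. Since $t_*+O(n^{7/24}\ln n)\le t_1$, this proves (19).

#### 6.2.3 Law of the growth rate

Put $t_0=\lceil n^{1/100}\rceil$. For $t\ge t_1$, (14) and (19) give $N(b_t^\alpha)-N(b_{t_1}^1)=\tilde O(n^{-13/24})$. Between $t_0$ and $t_1$, we sum (17) over dyadic intervals. Together these yield

$$N(b_t^\alpha)=N(b^1_{t_0})+\tilde O(n^{-1/2-1/200}),\qquad t_0\le t\le T.$$

By (18), the first $t_0$ factors in (12) and the quadratic terms of $\ln N$ are negligible. Equation (7) follows with

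$$Z_n=\sqrt{n/V}\,\big(N(b^1_{t_0})-1\big).$$

By (12), $Z_n$ is a function of the first trajectory alone. To find its law we may therefore take $P=1$. Then $b_0\cdot b_t=0$ for $t\ge1$, and (14) gives

$$b_{s+1}\cdot b_{t+1}=f(b_s\cdot b_t)+\tilde O(\sqrt{t_0/n}),\qquad s,t<t_0.$$

The function $f$ is 1-Lipschitz, since $f'=\mathbb E\phi'(u)\phi'(u')$. Define $\rho_0=0$ and $\rho_{j+1}=f(\rho_j)$. The Gram matrix of $b_0,\dots,b_{t_0}$ is then within $\tilde O(t_0^{5/2}n^{-1/2})$, in operator norm, of

$$\Gamma=(\rho_{\min(s,t)})_{s,t}+\operatorname{diag}(1-\rho_t).$$

The sequence $\rho_j$ increases and stays below $1$, and the lower bound in (13) gives $1-\rho_j\ge c/(j+1)^2$. The first term of $\Gamma$ is positive semidefinite, so $\Gamma\succeq ct_0^{-2}I$.

The matrix $\mathbf b$ with columns $b_t$ is upper triangular with nonnegative diagonal. Let $\bar{\mathbf b}$ be the Cholesky factor of $\Gamma$, and let $\bar b$ be its last column, a deterministic unit vector. Lemma 2 applied to $\mathbf b\bar{\mathbf b}^{-1}$ gives $|b_{t_0}-\bar b|\lesssim t_0^{9/2}n^{-1/2}$. By (14), $N(b_{t_0})-N(\bar b)=o(n^{-1/2})$. Hence

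$$Z_n=\bar Z_n+o(1),\qquad\bar Z_n=\sqrt{n/V}\,(N(\bar b)-1).$$

The variable $\bar Z_n$ is a normalized sum of $n$ independent copies of $\phi(\xi)^2-1$, and the central limit theorem applies.

#### 6.2.4 Moments

Take $P=1$. By (12) and (18), $\ln K_t\le C(\ln n+\omega)$ with probability at least $1-e^{-\omega^2}$, for every $1\le\omega\le n^{1/3}$. On the remaining event, of probability at most $e^{-n^{2/3}}$, we use $K_t\le C(C\|G\|^2)^{t+1}$. Each fixed moment of this bound is $e^{O(\sqrt n)}$. Consequently, every fixed moment of $K_t$ is bounded by a power of $n$.

By the Cauchy–Schwarz inequality, the complement of an overwhelming event then contributes $o(1)$ to any moment. On the overwhelming event used above,

$$\ln(K_t/\Sigma_{11})=(\kappa+\sqrt V\bar Z_n)\,t/\sqrt n+o(1),$$

with a deterministic bound on the error. The summands of $\bar Z_n$ are subexponential, so $\mathbb Ee^{z\bar Z_n}\to e^{z^2/2}$ locally uniformly in $z$. This proves (8). ∎

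### 6.3 The linear recursion

Let $A$ be the upper triangular $M\times M$ matrix with columns $Ae_{tP+\alpha}=H^te_\alpha$. It satisfies

$$A^{-1}Hv=SA^{-1}v\qquad\text{for }v\in\mathbb R^{M-P}.\tag{23}$$

**Lemma 3.** *Let $T=o(\sqrt{n\ln n})$. With probability tending to one, $\|A\|\lesssim1$ and $\|A^{-1}\|\lesssim1$. For $P=1$ and all $t\le T$,*

$$\mathbb E\big(|H^te_1|^2-s(t/\sqrt n)\big)^2\lesssim n^{-1/2}.\tag{24}$$

*Proof.* *Expansion in walks.* Column $r=tP+\alpha$ of $A$ is a sum over walks of $t$ steps that start at $\alpha$. A step from $i$ is either regular, going to $i+P$ with weight $B_{i+P,i+P}$, or a *jump* of *deficit* $\ell\ge1$, going to $i+P-\ell$ with weight $B_{i+P-\ell,i+P}$.

For the inverse, (23) gives

$$A^{-1}e_r=B_{rr}^{-1}\Big(SA^{-1}e_{r-P}-\sum_{s<r}B_{sr}A^{-1}e_s\Big),\qquad r>P,$$

and $A^{-1}e_\alpha=e_\alpha$. Column $r$ is thus a sum over walks that descend from $r$ until they reach $\{1,\dots,P\}$. Regular steps $i\to i-P$ have weight $1/B_{ii}$, and jumps $i\to i-\ell$ have weight $-B_{i-\ell,i}/B_{ii}$.

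In both expansions, a walk has at most $M$ steps and contributes to the row given by $r$ minus its total deficit. It is determined by $r$ and by the step numbers and deficits of its jumps. Given $r$ and the earlier jumps, the entry of $B$ used by a jump determines its step number and deficit.

*Counting.* The trace $\operatorname{Tr}(A^{\mathsf T}A)^p$ is a sum over $q=2p$ walks, in which consecutive walks alternately share their row and their column. The first column index and the deficits determine all other row and column indices. We average over the off-diagonal entries of $B$ by Wick's theorem. A term with $2m$ jumps has weight $n^{-m}$, and paired jumps must use the same entry.

There are at most $2^{2m+q}$ ways to distribute the jumps over the walks, and at most $2^mm!$ pairings. Only the earlier jump of each pair has free data. The step numbers of these $m$ jumps, offset by a multiple of $M$ for each walk, form an $m$-element subset of $\{1,\dots,qM\}$. Their deficits are $m$ positive integers with sum at most $qM$. Each of these two choices has at most $(qM)^m/m!$ possibilities. For a fixed first column index, and apart from the diagonal weights, order $m$ therefore contributes at most

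$$2^q\,\frac{(8q^2M^2/n)^m}{m!}.\tag{25}$$

The sum over $m$ is $n^{o(1)}$, because $M^2/n=o(\ln n)$.

With probability tending to one, $\max_r|B_{rr}-1|\le C\sqrt{\ln n/n}$. The diagonal weights then contribute a factor $n^{o(1)}$. Thus the conditional mean of $\operatorname{Tr}(A^{\mathsf T}A)^p$ is at most $Mn^{o(1)}$, and the same count applies to $A^{-1}$. Markov's inequality with a large fixed $p$ proves the norm bounds.

*Signal energy.* Let $P=1$. The second and fourth moments of $|H^te_1|$ are sums over $q=2$ and $q=4$ walks. Walks 1 and 2 have equal total deficits, and so do walks 3 and 4.

The walks consist of at most $2m+q$ increasing runs. Hence $B_{rr}$ occurs with a power $\mu_r\le2m+q$, and $\sum_r\mu_r\le qM$. Put $\beta_r^2=1-(r-1)/n$. Then $\mathbb EB_{rr}^\mu=\beta_r^\mu e^{O(\mu^2/n)}$. Replacing $B_{rr}$ by $\beta_r$ changes a term by a factor $e^{O((m+1)M/n)}$, and by (25) it changes the sum by $\tilde O(n^{-1/2})$.

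Call a pairing *aligned* if it pairs only walk 1 with walk 2 and walk 3 with walk 4. For any other pairing, the equality of total deficits is a nontrivial linear equation for the $m$ free deficits. This reduces their count by a factor $m/(qM)$, so all such pairings together contribute $\tilde O(n^{-1/2})$. If $a_n$ denotes the sum over aligned pairings of two walks, we obtain

$$\mathbb E|H^te_1|^2=a_n+\tilde O(n^{-1/2}),\qquad\mathbb E|H^te_1|^4=a_n^2+\tilde O(n^{-1/2}).$$

To identify $a_n$, repeat the construction with complex Gaussian weights. The moments of $B_{rr}$ obey the same estimate, and only aligned pairings occur. The complex mean energy is therefore also $a_n+\tilde O(n^{-1/2})$. By [10, Theorem 2.1], it equals

$$\frac n{(t+1)(t+2)}\Big[\prod_{j=0}^{t+1}\Big(1+\frac jn\Big)-\prod_{j=0}^{t+1}\Big(1-\frac jn\Big)\Big]=s(t/\sqrt n)+\tilde O(n^{-1/2}).$$

This proves (24). ∎

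Let $\Sigma$ be nonsingular, and let $\bar C$ have the columns $\bar c_t^\alpha=H^tc_0^\alpha$, where the initial vectors $u_0^\alpha=Fc_0^\alpha$ have covariance $\Sigma$. The matrix $\bar C$ depends only on $B$. It equals $A$ times a block diagonal matrix whose $P\times P$ blocks converge to the Cholesky factor of $\Sigma$. Thus $\|\bar C^{\pm1}\|\lesssim1$ with probability tending to one.

By (5) with $\Theta=I$, the overlaps $\bar c_t^\alpha\cdot\bar c_t^\beta$ have the law of $\langle W_0^tu_0^\alpha,W_0^tu_0^\beta\rangle$. By rotation invariance, $|W_0^tv|^2/|v|^2$ has the law of the energy in (24) for every $v$ independent of $W_0$. Polarization then gives

$$\mathbb E\big|\bar c_t^\alpha\cdot\bar c_t^\beta-s(t/\sqrt n)\Sigma_{\alpha\beta}\big|\lesssim n^{-1/4}.\tag{26}$$

### 6.4 Recurrent networks with saturating activations

We first assume that $\Sigma$ is nonsingular, and write $\varepsilon=n^{-1/2}$.

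#### 6.4.1 Separation of the scalar gain

Let $B'$ be an independent copy of $B$. Then $G'=FB'$ is a standard Gaussian matrix independent of $\bar C$. Define

$$u_t=\frac{n^{1/4}h_t}{\Lambda_t}=Fc_t=G'w_t,\qquad\tilde u_t=\frac{n^{1/4}g\,\phi(h_t)}{\Lambda_{t+1}},$$

where, separately for each input, $\Lambda_0=1$ and

$$\Lambda_{t+1}^{-2}=g^{-2}\big(\Lambda_t^{-2}+6a\varepsilon|w_t|^2\big).\tag{27}$$

The Gram–Schmidt vectors do not depend on these positive factors, so (5) and (6) apply. Note that $\Lambda_t\le g^t\lesssim1$. If $|w_t|\lesssim1$, assumption (S) gives, coordinate by coordinate,

$$\tilde u_t-u_t=-a\varepsilon\Lambda_t^2\,\mathcal H(w_t)+\tilde O\big(\varepsilon^2(1+|u_{t,i}|^5)\big),\qquad\mathcal H(w)=(G'w)^3-3|w|^2G'w .\tag{28}$$

The choice (27) has removed the linear component of the cubic term.

#### 6.4.2 Estimates along the linear trajectory

Consider independent identically distributed pairs $(\xi_i,\zeta_i)$ of vectors in $\mathbb R^M$, whose entries are Gaussian polynomials of degree at most three and whose second-moment matrices have norm $\tilde O(1)$. Then

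$$\Big\|n^{-1}\sum_i\xi_i\zeta_i^{\mathsf T}-\mathbb E\xi_1\zeta_1^{\mathsf T}\Big\|\lesssim n^{-1/4}$$

with overwhelming probability. This is the matrix Bernstein inequality [25] after truncation at $|\xi_i|,|\zeta_i|\lesssim\sqrt M$, which is permitted by hypercontractivity.

We apply this conditionally on $B$. Let $\mathcal H(\bar C)$ have the columns $\mathcal H(\bar c_r)$, and put $\bar u_r=G'\bar c_r$. The rows of $\mathcal H(\bar C)$ are uncorrelated with those of $G'$. Their covariance is six times the entrywise cube of $\bar C^{\mathsf T}\bar C$, which has norm at most $6\|\bar C\|^6$. We obtain

$$\begin{gathered}\|\mathcal H(\bar C)\|\lesssim1,\qquad\|G'^*\mathcal H(\bar C)\|\lesssim n^{-1/4},\qquad\|G'^*G'-I\|\lesssim n^{-1/4},\\ \big\|G'^*\operatorname{diag}(\bar u_r^2-|\bar c_r|^2)\,G'-2\bar c_r\bar c_r^{\mathsf T}\big\|\lesssim n^{-1/4}\quad\text{for all }r.\end{gathered}\tag{29}$$

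Lemma 2 gives $\|B'-I\|\lesssim n^{-1/4}$, and Gaussian tails give $\max_{r,i}|\bar u_{r,i}|\lesssim1$. Write $|z|_p^p=n^{-1}\sum_i|z_i|^p$. Chevet's inequality and Gaussian concentration give

$$|G'v|_p\lesssim(1+n^{1/4-1/p})|v|\qquad\text{for all }v\in\mathbb R^M,\quad p=4,6,10.\tag{30}$$

All these bounds and those of Lemma 3 hold together with probability tending to one. The next argument is deterministic on that event.

#### 6.4.3 Comparison with the linear trajectory

We show by induction over time that the first $m=P(t+1)$ columns satisfy

$$\max_{r\le m}|c_r-\bar c_r|\le n^{-1/5},\qquad\|C-\bar C\|\le n^{-1/20}.\tag{31}$$

Both differences vanish at $t=0$. Assume (31) at some time $t\le T$. Then $\|C^{\pm1}\|\lesssim1$, and $v_r=w_r-\bar c_r$ satisfies $|v_r|\lesssim n^{-1/5}$.

Dropping the index $r$ and writing $z=G'v$, we have

$$\begin{aligned}\mathcal H(w)-\mathcal H(\bar c)={}&\big[3(\bar u^2-|\bar c|^2)z-6(\bar c\cdot v)\bar u\big]\\&+\big[3\bar uz^2+z^3-3|v|^2\bar u-3(2\bar c\cdot v+|v|^2)z\big].\end{aligned}$$

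The first bracket has norm $\tilde O(|v|)$. By (29), its image under $G'^*$ has norm $\tilde O(n^{-1/4}|v|)$, because the two rank-one terms cancel. By (30), the second bracket has norm $\tilde O(|v|^2+n^{1/4}|v|^3)$. Therefore

$$|\mathcal H(w)-\mathcal H(\bar c)|\lesssim n^{-1/5},\qquad|G'^*(\mathcal H(w)-\mathcal H(\bar c))|\lesssim n^{-7/20}.$$

Equation (30) also gives $|u_r|_{10}\lesssim1$, so the remainder in (28) has norm $\tilde O(1/n)$.

There are $\tilde O(\sqrt n)$ columns. Bounding the differences in Hilbert–Schmidt norm, and using (29) and $F=G'B'^{-1}$, we find

$$\|R\|\lesssim n^{-9/20},\quad\|R\|_F\lesssim n^{-1/4},\quad\|F^*R\|\lesssim n^{-3/5},\quad\|F^*R\|_F\lesssim n^{-1/2}.$$

By (6) and Lemma 2, the matrix $\Delta=A^{-1}(\Theta-I)C$ then satisfies

$$\|\Delta\|\lesssim n^{-3/5},\qquad\|\Delta\|_F\lesssim n^{-1/2}.$$

Let $E=A^{-1}(C-\bar C)$. Equations (5) and (23) give $Ee_{r+P}=S(E+\Delta)e_r$. On the first $m+P$ columns, this recursion is solved by

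$$E=\sum_{j=1}^{t+1}S^j\Delta(S^{\mathsf T})^j .$$

It follows that

$$\|C-\bar C\|\lesssim T\|\Delta\|\lesssim n^{-1/10},\qquad\max_r|c_r-\bar c_r|\lesssim\sum_r|\Delta e_r|\le\sqrt M\|\Delta\|_F\lesssim n^{-1/4}.$$

For small $\nu$ and large $n$, these bounds imply (31) at time $t+1$. This closes the induction.

#### 6.4.4 Kernel

The solution of (27) is

$$\Lambda_t^2=\frac{g^{2t}}{1+6a\varepsilon\sum_{j<t}g^{2j}|w_j|^2},\tag{32}$$

and the definitions give

$$\sqrt nK_t^{\alpha\beta}=\Lambda_{t+1}^\alpha\Lambda_{t+1}^\beta\langle\tilde u_t^\alpha,\tilde u_t^\beta\rangle.$$

By (28) and (31), we may replace $|w_j|^2$ by $|\bar c_j|^2$ and $\langle\tilde u_t^\alpha,\tilde u_t^\beta\rangle$ by $\bar c_t^\alpha\cdot\bar c_t^\beta$, with errors $\tilde O(n^{-1/5})$. Equation (26) and Markov's inequality then show that the denominator of $(\Lambda^\alpha_{t+1})^2$ is $1+6a\Sigma_{\alpha\alpha}\int_0^\tau\Psi+o(1)$ in probability. They also show that the overlap is $s(\tau)\Sigma_{\alpha\beta}+o(1)$. Since $s\ge1$ and $g^{2(t+1)}=e^{\kappa\tau}(1+o(1))$, this proves (10) for nonsingular $\Sigma$.

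For general $\Sigma$, each kernel entry involves at most two trajectories. Diagonal entries are covered by $P=1$, and pairs that are not collinear by $P=2$. If $x^\beta=\gamma x^\alpha$, add an input at a small angle $\vartheta$ to $x^\alpha$, enlarging the input space if necessary. Both $\phi(h_t^\alpha)$ and $\operatorname{sgn}(\gamma)\phi(h_t^\beta)$ then make an angle $\vartheta+o(1)$ with the activity of this input. Their mutual angle is at most $2\vartheta+o(1)$. Letting $\vartheta\to0$ completes the proof. ∎

### 6.5 Deep networks

In class (H), every layer has the form $Gb$ with a fresh Gaussian matrix of $P$ columns. The bounds (14) and (15) apply at each layer with $m=P$, so the correlations tend to one. For each input, the factors $N$ in (12) are now independent, with mean $1$ and variance $V/n$. Kolmogorov's maximal inequality gives $\max_t|\sum_{j\le t}(N_j-1)|\to0$ in probability, and $\sum_j(N_j-1)^2\to0$ as well. This proves (7) with $Z_n=0$.

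In class (S), let $\Gamma_t$ be the covariance of a neuron of $u_t$ given the earlier layers. Define $\Lambda_t$ by (27), with $\Gamma_t^{\alpha\alpha}$ in place of $|w_t|^2$. Then $\Gamma_0=\Sigma$ and $\Gamma_{t+1}^{\alpha\beta}=\langle\tilde u_t^\alpha,\tilde u_t^\beta\rangle$. Stop the process when $\|\Gamma_t-\Sigma\|>1$.

The cubic term in (28) is orthogonal to all linear functions of the Gaussian pre-activations. Before the stopping time, the increments of $\Gamma_t$ therefore have conditional mean $\tilde O(1/n)$ and conditional variance $\tilde O(1/n)$. Doob's inequality gives $\max_{t\le T+1}\|\Gamma_t-\Sigma\|\lesssim n^{-1/4}$ with probability tending to one. Inserting this into (32) proves (10) with $\Psi(\tau)=e^{\kappa\tau}$. ∎
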